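# Sharing without Money or Identities: Near First-Best Welfare in Every Equilibrium of Multilateral Mean Field Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ agents who are regrouped at random in every frame, after which each group carries out a joint outcome from an arbitrary feasible set. Each agent has a private state, such as a streaming deficit, that evolves with the outcomes it receives. Agents stay for $\Lambda$ frames on average. We give a token mechanism that uses no money and stores no record of any agent. Under a full-support condition on the state transitions, each agent can secure the first-best per-capita reward up to $O(N^{-1/2}+\Lambda^{-1/2})$, even if all other agents collude against it. Every Nash equilibrium of the finite system is therefore nearly efficient, over an unbounded horizon. No mechanism without money can improve the order $\Lambda^{-1/2}$. At the cost of a factor $\sqrt{\log\Lambda}$, the mechanism also withstands agents who return under new identities. We further show that the large-population and long-time limits of the optimal welfare commute, with no stability assumption on the mean field dynamics.

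## I. Introduction

Many networked systems work only if their users take turns making sacrifices for one another. Reciprocity can enforce this between two stable partners. It is much less clear what should replace reciprocity when one action affects a whole group, the group keeps changing, and only each user knows how badly it needs service.

Li, Bhattacharyya, Paul, Shakkottai and Subramanian [1] posed this problem for live streaming over device-to-device (D2D) broadcast. They asked for an incentive scheme that needs neither identities nor long histories. They proposed a pivot mechanism for a mean field model and studied its stationary mean field equilibrium (MFE). Their work leaves three issues open:

- The mechanism pays subsidies in a currency that has value of its own.
- Incentives are analyzed in the mean field model, where agents cannot collude or react to one another.
- The validity of that model for a finite system over unbounded time is deferred to future work.

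We give a mechanism that addresses all three issues, for general multilateral interactions. A coordinator computes an optimal mean field trajectory in advance. In each frame it hands out *labels* in the proportions that this trajectory prescribes, and each cluster treats the labels as if they were states. A label that is requested too often carries a price in tokens, which have no intrinsic value. Each agent holds a one-frame *voucher* that refunds the expected price of its next truthful request.

A truthful agent thus breaks even at any prices. Excess demand, on the other hand, destroys tokens, so no coalition can sustain it.

### Related Work

With money, the dynamic pivot and balanced team mechanisms [3], [4] have an efficient equilibrium. The closest work to ours is the guaranteed utility mechanism of Csóka, Liu, Rodivilov and Teytelboym [5]; see also [6]. We take two ideas from it: to control all equilibria through a payoff that each agent can secure alone, and to use payments that have mean zero for a truthful agent. Its version without money keeps running accounts between pairs of named players, and loses order $\sqrt T\log T$ over $T$ rounds in the setting worked out in [6]. Our mechanism has one anonymous balance per agent and allows churn. Its constants do not depend on the population size, at the price of an additive $N^{-1/2}$ term.

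Quotas on reports give asymptotic efficiency without money for a fixed set of players with independent types [7] or exogenous Markov types [8]. For a single resource and i.i.d. values, rates are known [9], [10]. Blanchard and Jaillet [10] obtain the tight worst-case order $\sqrt{1-\delta}$ for discount factor $\delta$, and leave values that depend on past allocations for further work. Robust guarantees through artificial currency appear in [11], and scrip and karma economies are studied in [12], [13]. The problem of free re-entry is due to [14].

Mean field auctions are usually analyzed at a stationary MFE [1], [2]. A unique fixed point need not describe the long-run behavior of a finite system [15]. Bayraktar and Kara [16] prove convergence of average-cost values in mean field control under a bound on the Lipschitz constant of the dynamics. Our dynamics need not contract under a fixed rule. We avoid instability by relabeling agents, an idea related to the virtual states of [17] for restless bandits and the surrogate types of [18].

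### Organization and Main Results

Section II gives the model, and Section III the mean field problem and the mechanism. Section IV proves the main result, Theorem 4, which is the individual guarantee.

Section V shows that the guaranteed level is the first best of the finite system up to $O(N^{-1/2})$, and deduces that every equilibrium is nearly efficient. It also shows that stationary MFEs can fall short of this level by a constant. Section VI gives an exactly budget-balanced version with money, which works for short lifetimes too. Section VII proves the matching lower bound in $\Lambda$.

## II. Cluster Interaction Model

There are $N=JM$ slots, each occupied by one agent, and frames $t=0,1,\dots$. The sets $S$, $A$ and $\Xi$ below are finite. All primitives are common knowledge.

*States:* At the start of a frame, each agent privately learns its state $s\in S$. It may then send a message to a coordinator, such as the base station.

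*Clusters:* After the messages are sent, the agents are partitioned uniformly at random into $J$ ordered clusters of size $M$. Each cluster independently draws an observable condition $\xi\in\Xi$ with law $\zeta$. It then carries out the outcome vector that the mechanism selects from a nonempty set $F(\xi)\subseteq A^M$. We impose no structure on $F$. An agent with state $s$ and outcome $a$ earns $r(s,a)\in[0,1]$.

*Churn:* At the end of a frame, each agent leaves with probability $1-\delta\in(0,1)$, independently and without warning. It is replaced by a newcomer whose state is drawn from $\Psi$. An agent that stays draws its next state from $P(\cdot\mid s,a)$. These draws are independent, and the initial states are arbitrary. The mean lifetime is $\Lambda=1/(1-\delta)$, and each agent maximizes its expected total reward.

The state of a slot moves according to $\bar P=\delta P+(1-\delta)\Psi$. Our standing assumption is that, for some $\beta>0$,
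$$\bar P(s'\mid s,a)\ge\beta\qquad\text{for all }s,a,s'.$$
Write $\alpha=\beta|S|$, and let $\|\cdot\|$ denote total variation distance. Then for all $s,a,s',a'$,
$$\delta\,\|P(\cdot\mid s,a)-P(\cdot\mid s',a')\|=\|\bar P(\cdot\mid s,a)-\bar P(\cdot\mid s',a')\|\le1-\alpha. \tag{1}$$

*Information:* When we prove a guarantee for one agent, the others may act as a single adversary. They may know their own current states, share randomness, and observe everything from earlier frames, including that agent's past states. They cannot observe its current state or current private randomization, and nobody foresees future random draws.

*Benchmark:* Let $W_N(T)$ be the largest expected reward per agent per frame, over $T$ frames, for a planner who sees all states, clusters and conditions. The *first best* is $g_N=\limsup_{T\to\infty}W_N(T)$.

*D2D streaming:* To recover the setting of [1], let $s$ be the deficit, capped at a finite level. Let $\xi$ list the chunks received from the base station, which we take to be verifiable. Let $a\in\{0,1\}$ indicate decoding, and let $F(\xi)$ contain the decoding patterns that some broadcast schedule achieves. As in [1], $\Psi$ has full support. If a device that stays restarts its session with probability $\rho$ per frame, drawing a new deficit from $\Psi$, we may take $\beta=\rho\min_s\Psi(s)$ for every $\delta$.

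Throughout, $C$ denotes constants that depend only on $M$, $|S|$, $|\Xi|$ and $\beta$. We assume $N\ge2/\beta$, since our upper bounds on losses are otherwise trivial.

## III. Mean Field Model and Mechanism Design

A *profile* is a tuple $(k_1,\dots,k_M,\xi)\in S^M\times\Xi$. A *rule* $\pi$ assigns to each profile a distribution on $F(\xi)$.

Fix a distribution $\mu$ on $S$. Place an agent with entry $k$ at a uniformly random position in a cluster whose other entries are i.i.d. with law $\mu$. Let $y^{\mu,\pi}(\cdot\mid k)$ be the law of its outcome under $\pi$. Put $x^{\mu,\pi}(s,a)=\mu(s)\,y^{\mu,\pi}(a\mid s)$ and
$$R(\mu,\pi)=\sum_{s,a}x^{\mu,\pi}(s,a)\,r(s,a),\qquad \Phi(\mu,\pi)=\sum_{s,a}x^{\mu,\pi}(s,a)\,\bar P(\cdot\mid s,a).$$
A *plan* is a sequence $(\mu_t,\pi_t)$ with $\mu_{t+1}=\Phi(\mu_t,\pi_t)$.

**Lemma 1.** *There are a number $g$ and a function $h$ with $|h(\mu)-h(\nu)|\le\|\mu-\nu\|/\alpha$ such that*
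$$g+h(\mu)=\max_\pi\{R(\mu,\pi)+h(\Phi(\mu,\pi))\}\qquad\text{for all }\mu. \tag{2}$$

*Proof.* Given $\mu$, $\nu$ and $\pi$, couple $s\sim\nu$ with $k\sim\mu$ so that $\Pr(s\ne k)=\|\mu-\nu\|$. Let $\pi'$ be the rule that independently replaces each entry $s$ by a draw of $k$ given $s$, and then applies $\pi$.

Under $\nu$, the replaced entries are i.i.d. with law $\mu$. So for a random member of the cluster, $(s,a)$ has law $x^{\nu,\pi'}$ and $(k,a)$ has law $x^{\mu,\pi}$. By (1),
$$|R(\nu,\pi')-R(\mu,\pi)|\le\|\mu-\nu\|,\qquad \|\Phi(\nu,\pi')-\Phi(\mu,\pi)\|\le(1-\alpha)\|\mu-\nu\|.$$

Let $\mathcal Th$ denote the right side of (2). Since $1+(1-\alpha)/\alpha=1/\alpha$, the operator $\mathcal T$ preserves $(1/\alpha)$-Lipschitz functions. It is also nonexpansive in the supremum norm. Fix $\mu^\circ$. The $(1/\alpha)$-Lipschitz functions that vanish at $\mu^\circ$ form a compact convex set, and $h\mapsto\mathcal Th-\mathcal Th(\mu^\circ)$ maps this set continuously into itself. Schauder's theorem gives a fixed point $h$. Take $g=\mathcal Th(\mu^\circ)$. ∎

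We fix the plan in which $\mu_0$ is uniform and $\pi_t$ attains the maximum in (2) at $\mu_t$. Write $R_t=R(\mu_t,\pi_t)$ and $y_t=y^{\mu_t,\pi_t}$. Telescoping (2) gives
$$\Big|\sum_{j=0}^{T-1}(R_{t+j}-g)\Big|\le\frac1\alpha\qquad\text{for all }t,T. \tag{3}$$
By (2), every other plan has total reward at most $Tg+1/\alpha$ over $T$ frames. Thus $g$ is the mean field optimum. The plan does not depend on $N$.

Choose integer *quotas* $n_t(k)$ that sum to $N$ and satisfy $|n_t(k)-N\mu_t(k)|<1$. Since $\mu_t(k)\ge\beta$, we have $n_t(k)\ge\beta N/2$.

### Transfer

Each agent carries a nonnegative balance of divisible tokens, which vanish when it leaves. It receives an endowment $\omega\ge0$ on arrival and a stipend $\sigma\ge2/\sqrt N$ in each frame. The agents present at $t=0$ count as arrivals.

A *voucher* is a probability vector $c$ on $S$ that is valid for one frame. At prices $p$ it pays $\langle c,p\rangle$ tokens. Newcomers have no voucher. Tokens and vouchers cannot be forged, but agents may discard them or pass them to one another.

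### Allocation Scheme

**Algorithm 1** (frame $t$).

1. Each agent with at least one token may request one label $k\in S$. An agent that makes no request is *passive*. Let $d_t(k)$ be the number of requests for $k$.
2. Compute the excess demands and prices
$$u_t(k)=(d_t(k)-n_t(k))^+,\qquad p_t(k)=\min\{1,\,u_t(k)/\sqrt N\}.$$
3. Each agent that requested $k$ pays $p_t(k)$, whether or not it is served. Vouchers are redeemed at the prices $p_t$, and stipends are paid.
4. For each $k$, give label $k$ to $\min\{d_t(k),n_t(k)\}$ of its requesters, chosen uniformly. The other requesters are *refused*. Deal the unused labels at random to the refused and passive agents, so that exactly $n_t(k)$ agents hold label $k$.
5. Once the clusters have formed, each one independently applies $\pi_t$ to its labels and condition.
6. An agent with label $\ell$ and outcome $a$ receives the voucher $P(\cdot\mid\ell,a)$ for frame $t+1$.

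Between frames, the coordinator needs only the plan and a clock. We write $u_t=\sum_ku_t(k)$. The next two lemmas control the errors due to a finite population.

**Lemma 2.** *Let the agents carry fixed labels with empirical distribution $\nu$, and let $\gamma$ be the empirical distribution of the $J$ cluster profiles.*

*(a) The joint law of the labels of a given agent's cluster-mates is within $C/N$ of $\nu^{\otimes(M-1)}$.*

*(b) $\mathbb E\|\gamma-\nu^{\otimes M}\otimes\zeta\|\le C/\sqrt N$.*

*Proof.* Draw $m$ agents with replacement. With probability at least $1-m^2/N$, they are distinct and differ from the given agent. On this event they are a uniform sample without replacement from the others. This proves (a).

In the same way, the profiles of one or two clusters are within $C/N$ of independent draws from $\nu^{\otimes M}\otimes\zeta$. Each coordinate of $\gamma-\nu^{\otimes M}\otimes\zeta$ therefore has second moment at most $1/J+C/N$. This proves (b). ∎

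Let $\ell_j$ and $a_j$ be the label and outcome in slot $j$ in frame $t$. Put $c_j=P(\cdot\mid\ell_j,a_j)$ if its occupant stays, and $c_j=\Psi$ otherwise. Define $V_{t+1}=\sum_jc_j$ and $V_0=n_0$. The vouchers redeemed in frame $t$ sum to at most $V_t$ in every coordinate.

**Lemma 3.** *Suppose that the label counts in frame $t$ are $n_t$ and that the clusters apply $\pi_t$. Conditionally on everything before the clusters form:*

*(a) the outcome of an agent with label $k$ has law within $C/N$ of $y_t(\cdot\mid k)$;*

*(b) $\mathbb E\|V_{t+1}-n_{t+1}\|_1\le C\sqrt N$.*

*Proof.* Part (a) follows from Lemma 2(a) and $\|n_t/N-\mu_t\|\le|S|/N$.

For (b), condition on the profiles. The clusters then make independent contributions to $V_{t+1}$, with coordinates in $[0,M]$. So the expected $\ell_1$ distance of $V_{t+1}$ from its conditional mean is at most $C\sqrt N$. That mean is $N$ times the image of $\gamma$ under the following Markov kernel: apply $\pi_t$, pick a uniform member, and apply $\bar P$. This kernel maps $\mu_t^{\otimes M}\otimes\zeta$ to $\mu_{t+1}$. Now apply Lemma 2(b) and the rounding bounds for $n_t$ and $n_{t+1}$. ∎

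## IV. Properties of the Mechanism

### A. A safe strategy

**Definition 1.** Under the *safe strategy*, an agent is passive in its first frame. In each later frame, if its balance is $b$, it is passive with probability
$$q(b)=\min\{1,\,4/(1+b)\},$$
using a private coin. Otherwise it makes a request as follows. Let $s^-,\ell^-,a^-$ be its previous state, label and outcome, so that its voucher is $c=P(\cdot\mid\ell^-,a^-)$. Take a maximal coupling of $s\sim P(\cdot\mid s^-,a^-)$ and $k\sim c$. The agent draws its request $k$ from the conditional law given its actual state $s$.

The agent makes requests only when $b>3$, so the strategy is feasible. If its previous label was correct, its request is simply its true state. The coupling matters only after a wrong label.

**Theorem 4.** *Let an agent arrive in any frame and follow the safe strategy. Whatever the other agents do, its expected total reward is at least $\Lambda(g-\varepsilon)$, in each of the following cases.*

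*(i) If $\omega=\sqrt\Lambda$ and $\sigma=2/\sqrt N$, then*
$$\varepsilon=C\big(N^{-1/2}+\Lambda^{-1/2}\big).$$

*(ii) If $\omega=0$ and $\sigma=\max\{2/\sqrt N,\sqrt{(\log\Lambda)/\Lambda}\}$, then*
$$\varepsilon=C\Big(N^{-1/2}+\sqrt{\log(e\Lambda)/\Lambda}\Big).$$

In case (ii), the mechanism never needs to know who is new. Returning under a new identity amounts to discarding one's tokens and voucher, which the theorem allows.

For the rest of this section, fix an agent that arrives in frame $t_0$, and condition on that arrival. Let $\tau$ be its last frame, so that $\Pr(\tau\ge t_0+j)=\delta^j$. Let $K$ be its number of passive frames. We bound in turn the congestion it meets, the number $K$, and the effect of both on its reward.

### B. Excess demand cannot persist

**Lemma 5.** *For arbitrary strategies,*
$$\mathbb E\sum_{t=t_0}^\tau u_t\le CN(\omega+\sigma\Lambda).$$

*Proof.* Put $\kappa_t=|S|\sqrt N+\|V_t-n_t\|_1$. If $p_t(k)>0$, then $d_t(k)=n_t(k)+u_t(k)$. Also $p_t(k)u_t(k)\ge u_t(k)-\sqrt N$. Hence in frame $t$,
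$$\text{fees}-\text{voucher payments}\ \ge\ \sum_kp_t(k)\big(d_t(k)-V_t(k)\big)\ \ge\ u_t-\kappa_t. \tag{4}$$

Let $Z_t$ be the total number of tokens at the start of frame $t$. Before conditioning on our agent's arrival, (4) and Lemma 3(b) give
$$\mathbb EZ_{t+1}\le\delta\big(\mathbb EZ_t+\sigma N+C\sqrt N\big)+(1-\delta)N\omega.$$
Since $Z_0=N\omega$ and $\sqrt N\le\sigma N$, induction gives $\mathbb EZ_t\le N\omega+C\sigma N\Lambda$ for all $t$.

Conditioning on the arrival fixes one departure draw, which is independent of all the other draws. This raises $\mathbb EZ_{t_0}$ by at most $\omega$ and $\mathbb E\kappa_{t_0}$ by at most $2$. The event $\{\tau\ge t\}$ is determined before the clusters of frame $t$ form. So Lemma 3(b) gives
$$\mathbb E\sum_{t=t_0}^\tau\kappa_t\le\mathbb E\kappa_{t_0}+\sum_{t\ge t_0}\mathbb E\big[1_{\{\tau\ge t\}}\kappa_{t+1}\big]\le C\Lambda\sqrt N. \tag{5}$$

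Let $I_t$ be the number of arrivals at the end of frame $t$. Balances are never negative, so summing (4) gives
$$\sum_{t=t_0}^\tau u_t\le Z_{t_0}+\sum_{t=t_0}^\tau(\sigma N+\kappa_t+\omega I_t).$$
Given $\tau\ge t$, the mean of $I_t$ is $N/\Lambda$. Taking expectations proves the lemma. ∎

### C. A safe agent is rarely passive

**Lemma 6.** *Under the safe strategy,*
$$\mathbb EK\le1+\sum_{j\ge0}\frac{4\delta^j}{1+\omega+j\sigma/2}.$$

*Proof.* Consider a frame $t>t_0$ in which the agent is present. Condition on all earlier frames and on the other agents' current requests. The agent's potential request $k$ then has law $c$. It is independent of the indicator $\chi$ that the agent makes a request.

Let $\bar p$ be the prices computed from the other requests alone. Then $\bar p\le p_t\le\bar p+N^{-1/2}$. Put
$$m=\langle c,\bar p\rangle,\qquad Y=m-\chi\,\bar p(k).$$
The agent's balance changes by at least $\sigma-N^{-1/2}+Y\ge\sigma/2+Y$. Moreover $|Y|\le1$, and
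$$\mathbb EY=q(b)\,m,\qquad \mathbb EY^2\le\mathbb E|Y|\le2m.$$

Let $B=1+b$. We claim that $\mathbb E[1/(B+Y)]\le1/B$. If $B\le4$, the agent is passive and $Y\ge0$, so the claim holds. If $B>4$, then $B+Y\ge B/2$ and $q(b)=4/B$. Therefore
$$\mathbb E\frac1{B+Y}=\frac1B-\frac{\mathbb EY}{B^2}+\mathbb E\frac{Y^2}{B^2(B+Y)}\le\frac1B-\frac{4m}{B^3}+\frac{4m}{B^3}=\frac1B.$$
In the first frame, the same conclusions hold with $Y=0$.

The function $\varphi(w)=w/(1+\sigma w/2)$ is increasing and concave, and
$$\frac1{B_{t+1}}\le\varphi\Big(\frac1{B_t+Y}\Big).$$
Put $w_j=\mathbb E[1/B_{t_0+j}\mid\tau\ge t_0+j]$. The departure draw at the end of a frame is independent of the balance at that point. So Jensen's inequality gives $w_{j+1}\le\varphi(w_j)$, that is, $1/w_{j+1}\ge1/w_j+\sigma/2$. Hence $w_j\le1/(1+\omega+j\sigma/2)$. The lemma follows from $q(b)\le4/B$. ∎

### D. Value functions

Let $U_t(s)$ be the expected remaining reward of an agent in state $s$ whose outcome in each frame $t'\ge t$ is drawn from $y_{t'}$ at its true state. Then $0\le U_t\le\Lambda$, and
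$$U_t(s)=\sum_ay_t(a\mid s)\,Q_t(s,a),\qquad Q_t(s,a)=r(s,a)+\delta\langle P(\cdot\mid s,a),U_{t+1}\rangle.$$
Write $\bar U_t=\langle\mu_t,U_t\rangle$, and let $\operatorname{osc}$ denote maximum minus minimum.

**Lemma 7.** *For all $t$ and $s$, we have $\operatorname{osc}Q_t\le1/\alpha$ and $U_t(s)\ge\Lambda g-3/\alpha$. Moreover,*
$$(1-\delta)\langle\Psi,U_{t+1}\rangle=R_t+\bar U_{t+1}-\bar U_t. \tag{6}$$

*Proof.* By (1), $\operatorname{osc}Q_t\le1+(1-\alpha)\operatorname{osc}U_{t+1}$. Also $\operatorname{osc}U_t\le\operatorname{osc}Q_t\le\Lambda$. Taking suprema over $t$ proves the first claim.

Averaging the recursion for $U_t$ over $\mu_t$ gives $\bar U_t=R_t+\langle\mu_{t+1}-(1-\delta)\Psi,\,U_{t+1}\rangle$, which is (6). It follows that
$$\bar U_t\ge R_t+\delta\bar U_{t+1}-(1-\delta)/\alpha,$$
and hence that $\bar U_t\ge\sum_j\delta^jR_{t+j}-1/\alpha$. By (3),
$$\sum_{j\ge0}\delta^j(R_{t+j}-g)=(1-\delta)\sum_{T\ge1}\delta^{T-1}\sum_{j<T}(R_{t+j}-g)\ge-\frac1\alpha.$$
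Finally, $U_t(s)\ge\bar U_t-1/\alpha$. ∎

**Lemma 8.** *Suppose that every request of the agent is drawn as in Definition 1, except that a request in its first frame equals its state. Then*
$$\mathbb E\sum_{t=t_0}^\tau r(s_t,a_t)\ \ge\ \mathbb EU_{t_0}(s_{t_0})-\frac1{\alpha^2}\Big(\mathbb EK+\frac2{\beta N}\,\mathbb E\sum_{t=t_0}^\tau u_t\Big)-\frac{C\Lambda}N.$$

*Proof.* Call a frame *bad* if the agent's label differs from its state. Let $H$ be the number of bad frames. Telescoping gives
$$\mathbb E\sum_{t=t_0}^\tau r(s_t,a_t)=\mathbb EU_{t_0}(s_{t_0})+\mathbb E\sum_{t=t_0}^\tau\big[Q_t(s_t,a_t)-U_t(s_t)\big].$$
By Lemma 7, the bracket is always at least $-1/\alpha$. In a frame that is not bad, its conditional mean is at least $-C/N$, by Lemma 3(a). So the last expectation is at least $-\mathbb EH/\alpha-C\Lambda/N$.

In a bad frame, the agent is passive, or is refused, or requests a label other than its state.

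Given all requests, a request for $k$ is refused with probability $u_t(k)/d_t(k)\le2u_t/(\beta N)$.

Given frame $t-1$, the probability that the agent stays and then requests a label other than its state is at most
$$\delta\,\|P(\cdot\mid s^-,a^-)-P(\cdot\mid\ell^-,a^-)\|.$$
This is zero unless frame $t-1$ was bad, and by (1) it never exceeds $1-\alpha$.

Adding the three cases gives
$$\mathbb EH\le\mathbb EK+\frac2{\beta N}\,\mathbb E\sum_{t=t_0}^\tau u_t+(1-\alpha)\,\mathbb EH.$$
Since $\mathbb EH\le\Lambda<\infty$, we may rearrange, and the lemma follows. ∎

*Proof of Theorem 4.* By Lemmas 5, 7 and 8,
$$\frac1\Lambda\,\mathbb E\sum_{t=t_0}^\tau r(s_t,a_t)\ge g-C\Big(\sigma+\frac{1+\omega+\mathbb EK}\Lambda\Big).$$
In case (i), Lemma 6 gives $\mathbb EK\le1+4\sqrt\Lambda$. In case (ii), it gives
$$\mathbb EK\le5+\frac8\sigma\sum_{j\ge1}\frac{\delta^j}j=5+\frac{8\log\Lambda}\sigma.$$
Substituting the values of $\sigma$ and $\omega$ completes the proof. ∎

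Optimality of the plan entered only through (3). The theorem therefore holds for any stationary plan, stable or not, with $g$ replaced by the reward of that plan.

## V. Passage to the Mean Field Limit

We now compare $g$ with what a fully informed planner can achieve in the finite system.

**Theorem 9.** *For all $N$, $T$ and initial states,*
$$|W_N(T)-g|\le C\big(N^{-1/2}+T^{-1}\big).$$
*In particular, $|g_N-g|\le C/\sqrt N$, and the limits $N\to\infty$ and $T\to\infty$ commute.*

*Proof.* Let $\nu_t$ be the empirical distribution of states. Let $\hat x_t$ be the empirical distribution of state–outcome pairs. Given the outcomes, the next states are independent, so
$$\mathbb E\|\nu_{t+1}-\hat x_t\bar P\|\le C/\sqrt N. \tag{7}$$

*Upper bound.* Let the outcomes be chosen in any way, and let $\gamma$ be the empirical distribution of the profiles of true states. Let $\hat\pi$ be the rule that gives, for each observed profile, the empirical distribution of the outcome vectors chosen at that profile. Extend it arbitrarily to the other profiles.

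Then $\hat x_t$ and $x^{\nu_t,\hat\pi}$ are the images of $\gamma$ and $\nu_t^{\otimes M}\otimes\zeta$ under one Markov kernel. By Lemma 2(b), their expected distance is at most $C/\sqrt N$. Using (7) and Lemma 1,
$$\mathbb E\big[\langle\hat x_t,r\rangle+h(\nu_{t+1})\big]\le\mathbb E\big[R(\nu_t,\hat\pi)+h(\Phi(\nu_t,\hat\pi))\big]+\frac C{\sqrt N}\le g+\mathbb Eh(\nu_t)+\frac C{\sqrt N}.$$
Sum over $t$ and use $\operatorname{osc}h\le1/\alpha$.

*Lower bound.* The planner assigns labels with counts $n_t$ so that only a fraction $e_t=\|\nu_t-n_t/N\|$ of the agents are mislabeled. It then applies $\pi_t$.

By (1), $\hat x_t\bar P$ is within $(1-\alpha)e_t$ of $N^{-1}\sum_j\bar P(\cdot\mid\ell_j,a_j)$. This vector is the conditional mean of $V_{t+1}/N$ given the outcomes. So (7), Lemma 3(b) and Jensen's inequality give
$$\mathbb Ee_{t+1}\le(1-\alpha)\,\mathbb Ee_t+C/\sqrt N.$$
By Lemma 3(a), the expected reward per agent in frame $t$ is at least $R_t-\mathbb Ee_t-C/N$. Sum over $t$ and use (3). ∎

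**Corollary 10.** *Take $\varepsilon$ from either case of Theorem 4. In every Nash equilibrium of Algorithm 1, the expected reward per agent per frame over any $T$ consecutive frames is at least*
$$g_N-\varepsilon-C/\sqrt N-\Lambda/T.$$
*If instead the occupants of $\theta N$ slots collude while all others play safe, the long-run reward per colluding slot is at most $g+(\varepsilon+C/\sqrt N)/\theta$.*

*Proof.* In equilibrium, every agent earns at least $\Lambda(g-\varepsilon)$, because it could switch to the safe strategy. A slot receives at least $T/\Lambda$ arrivals during the window, in expectation. These agents earn at most $\Lambda$ in expectation after the window ends. So the slot earns at least $T(g-\varepsilon)-\Lambda$ within the window. Now apply Theorem 9.

For the second claim, the same bound holds for each safe slot. Subtract it from the upper bound on total reward in Theorem 9. ∎

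The corollary covers asymmetric and history-dependent equilibria. We do not claim that the safe strategy is itself a best response.

Equilibria exist whenever agents have perfect recall and finitely many possible observations and actions in each frame. To see this, take equilibria of the games truncated at frame $T$ and pass to a convergent subsequence of behavior strategies, as in [19]. Payoffs are continuous because lifetimes are geometric.

In the following two examples, $M=2$, $\Psi$ is uniform and $\delta\ge0.9$. We specify $\bar P$ directly.

*Stationary equilibria can be far from optimal:* Let $S=A=\{0,1\}$, require the two agents of a cluster to receive the same outcome, and let $r(s,a)=1_{\{s=a\}}$. The next state is $1-a$ with probability $0.95$. Giving everyone outcome $t\bmod 2$ shows that $g\ge0.95$.

Now consider a stationary plan. Let $z$ be its probability of state $1$, with $z\ge\frac12$ by symmetry, and let $v$ be its probability of outcome $1$. Stationarity gives $z-\frac12=0.9(\frac12-v)$, so $v\le\frac12$. An agent is therefore unserved with probability at least $z-\frac12$. It is also unserved with probability at least $z(1-z)$, because pairs may disagree. The larger of these two numbers is at least $0.2$.

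A stationary MFE of any mechanism induces a stationary plan, so it earns at most $0.8$ here.

*The rate in Theorem 9 is attained:* Let the state be $(f,b)\in\{0,1\}^2$ and the outcome be $(o,b')\in\{0,1\}^2$, where only $o$ must be common to the pair. The reward is $(8\cdot1_{\{o=b\}}+1_{\{b'=f\}})/9$. The next $f$ is uniform. Independently, the next $b$ equals $b'$ with probability $3/4$.

Suppose that a plan sets $b'=1$ with probability $\frac12\pm z$, where $0\le z\le\frac12$. The second indicator then has mean at most $1-z$. In the next frame, the first indicator has mean at most $\frac34+\frac{z^2}4$. Since $7+2z^2-z\le7$, we get $g\le7/9$.

A finite planner can set every $b'$ to the current majority value of $f$. The two means are then $13/16$ and at least $\frac12+c/\sqrt N$, for an absolute constant $c>0$. Thus $g_N-g\ge c/(9\sqrt N)$.

## VI. Budget Balance with Money

Theorem 4 is informative when agents stay for a long time. If money is available, as in [1], this is unnecessary.

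Modify Algorithm 1 as follows. Remove the tokens and let every agent request a label. Multiply fees and voucher payments by $D=2/(\alpha^2\beta)$ and settle them in money. Give each newcomer the voucher $\Psi$, and make vouchers nontransferable. In each frame, divide the net receipts, positive or negative, equally among the $N$ agents. An agent's payoff is its reward plus its transfers.

**Theorem 11.** *This mechanism is exactly budget balanced in every frame. For every $\delta$, each Nash equilibrium has long-run reward per agent per frame at least $g_N-C/\sqrt N$.*

*Proof.* Budget balance holds by construction.

Let an agent arriving at $t_0\ge1$ request its true state in its first frame, and request as in Definition 1 in every later frame. Then $K=0$, and the law of its request is always its voucher. As in Lemma 6, its voucher payment minus its fee has conditional mean at least $-D/\sqrt N$. By (4), its share of the net receipts is at least $D(u_t-\kappa_t)/N$.

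The choice of $D$ makes the terms in $u_t$ cancel against those of Lemma 8. By (5), the agent's expected payoff is therefore at least
$$\langle\Psi,U_{t_0}\rangle-C\Lambda/\sqrt N,$$
whatever the others do. Its equilibrium payoff is at least as large.

Sum this bound over the arrivals in frames $1,\dots,T$. By (6) and (3), their total expected payoff is at least
$$N(Tg-1/\alpha-\Lambda)-CT\sqrt N.$$
Transfers sum to zero in each frame and are at most $2D$ in absolute value for each agent. So this total differs from the total expected reward in frames $1,\dots,T$ by at most $CN\Lambda$. Divide by $NT$, let $T\to\infty$, and apply Theorem 9. ∎

## VII. The Cost of Doing without Money

We now show that Theorem 4(i) has the optimal order whenever $N\ge\Lambda$. The lower bound allows identities, complete records and the choice of the best equilibrium. It is the analogue, for random clusters with churn, of the lower bound for discrete values in [10].

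Let $M=2$, $S=\{-3,-1,2\}$, $A=\{0,1\}$ and $F=\{(0,0),(1,1)\}$. Let $r(s,a)=\frac12+\frac{as}6$. States are drawn uniformly and independently in every frame, so $\beta=1/3$. The efficient outcome is $a^*(s,s')=1_{\{s+s'>0\}}$. Any other outcome costs the pair at least $1/6$. Here $g_N=g=\mathbb E\,r(s,a^*(s,s'))$.

**Theorem 12.** *There is an absolute constant $c>0$ with the following property. In this instance, for every even $N$ and every $\delta$, every Nash equilibrium of every mechanism without money has long-run reward per agent per frame at most $g_N-c\Lambda^{-1/2}$. The only restriction on the mechanism is that an agent's states affect the play solely through its own actions.*

*Proof.* Fix an equilibrium and an agent arriving after frame $0$. Let $X$ be the expected number of frames in its life in which its cluster's outcome is inefficient. Its payoff is at most $\Lambda g+X/2$.

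Put $\eta=(44\Lambda)^{-1/2}$. Consider the deviation in which the agent feeds fictitious states $\hat s_1,\hat s_2,\dots$ to its equilibrium strategy, as follows. Set $L_0=1$, and call the $j$th frame of its life *tilted* if $L_i\le2$ for all $i<j$.

- In a tilted frame, the agent replaces a true state $-1$ by $-3$ with probability $\eta$, and otherwise keeps its true state. It sets $L_j/L_{j-1}$ equal to $1+\eta$, $1-\eta$ or $1$ according as $\hat s_j$ is $-3$, $-1$ or $2$.
- In any other frame, $\hat s_j$ is the true state and $L_j=L_{j-1}$.

Then $L_j\le4$, and $L_j$ is the likelihood ratio of the first $j$ fictitious states with respect to i.i.d. uniform states. Describe the play using the fictitious states in place of the true ones. Its law then has density at most $4$ with respect to the equilibrium law. So the outcome differs from $a^*(\hat s,s')$, where $s'$ is the partner's state, in at most $4X$ frames in expectation.

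If the outcome were always $a^*(\hat s,s')$, each tilted frame would add $\eta/54$ to the expected payoff. Indeed, the agent gains $1/6$ exactly when its state is $-1$, it replaces that state, and its partner's state is $2$.

Under i.i.d. uniform states, $L$ is a martingale whose increments have second moment at most $8\eta^2/3$. Put $n=\lceil\Lambda\rceil\le2\Lambda$. By Kolmogorov's inequality and $L_n\le4$, the probability under the deviation that $\max_{j\le n}L_j>2$ is at most
$$4\cdot\tfrac83\,n\eta^2\le\tfrac12.$$
The lifetime is independent of the fictitious sequence, and its minimum with $n$ has mean $\Lambda(1-\delta^n)\ge\Lambda/2$. So the expected number of tilted frames that the agent lives through is at least $\Lambda/4$.

The deviation therefore earns at least $\Lambda g+\eta\Lambda/216-2X$. Since it is not profitable, $X\ge\eta\Lambda/540$.

This holds for every arrival, and each slot receives arrivals at rate $1/\Lambda$. In the long run, a fraction at least $\eta/540$ of the outcomes is therefore inefficient. Each such outcome costs at least $1/12$ per member of the pair. ∎

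## VIII. Conclusion

In a large system with multilateral interactions and private controlled states, an anonymous token balance and a one-frame voucher make every equilibrium nearly first-best. The guarantee holds in the finite system at all times and withstands collusion. Its dependence on the agents' lifetime has the best possible order.

The results assume known primitives, finite state spaces with full-support transitions, enforceable outcomes, and requests made before the clusters form. We have not bounded the cost of computing the optimal plan in terms of $|S|$. It also remains open whether the logarithm in Theorem 4(ii) is necessary when newcomers cannot be recognized.
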